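# Universal cluster size exponent of a three dimensional random walk on an attractive plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker on the cubic lattice is attracted to a plane with strength $\alpha$. Simulations have indicated that the fractal dimensions of its visited sites, and the exponent $\tau$ of the size distribution of their clusters on the plane, vary continuously with $\alpha$. We prove that for long walks they do not. For every $1<\alpha<\infty$, a walk of $N$ steps leaves of order $N/\log^2N$ clusters on the plane, and their size distribution converges to an explicit law. Under this law the fraction of clusters with at least $s$ sites is $s^{-1+o(1)}$, so that $\tau=2$. The largest cluster has $N^{1-o(1)}$ sites. That cluster, the visited set on the plane and the visited set in space all have fractal dimension 2.

## I. Introduction

The set of sites visited by a random walk is one of the most studied random fractals. In two dimensions an $N$-step walk visits of order $N/\log N$ sites [1], also when it carries finitely many internal states [2]. The boundary of the visited set has order $N/\log^2N$ sites [3–5]. For the simple random walk, van Wijland, Caser and Hilhorst [3] computed the mean number of occurrences of any fixed pattern of visited and unvisited sites. The large holes left by that walk were counted by Beneš [6].

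When a walk can jump, the visited set itself breaks into nearest-neighbor clusters, and much less is known. Fixed patterns say nothing about large clusters. Fully covered regions are not enough either: the largest disc covered by the simple random walk contains only $N^{1/2+o(1)}$ sites [7]. The percolation of sites visited by walks with jumps on a torus has been studied numerically [8].

Saberi [9] introduced a natural example, a three dimensional walk attracted to a plane with strength $\alpha$. Its excursions into space act as jumps on the plane. His simulations gave a cluster size distribution $n_s\sim s^{-\tau}$ with $\tau$ depending significantly on $\alpha$. They also gave $\alpha$-dependent fractal dimensions for the visited sets, approaching about $1.83$ for large $\alpha$. He asked for a theoretical framework and proofs.

In this paper we determine these exponents rigorously. For every $1<\alpha<\infty$, the fractal dimensions equal 2, even for the largest cluster alone (Theorem 1). Our main result is that the cluster size distribution has a limit, with $\tau=2$ (Theorem 2). To our knowledge, neither the size of the largest cluster nor this exponent was previously known for a planar walk of this kind.

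The proof first constructs large clusters and then isolates them. The construction uses Eisenbaum's isomorphism [10] and the crossing theorem of Köhler-Schindler and Tassion [11]. It was suggested by the use of isomorphism theorems for cover times [12], and by the total disconnectedness of the thick points of the Gaussian free field [13]. The isolation uses a variant of the points of increase of a one dimensional walk [14]. The inclusion–exclusion formula for a cluster of fixed shape follows Ref. [3].

## II. The model

The walker starts at the origin of $\mathbb Z^3$. Off the plane $z=0$, it steps toward the plane with probability $\alpha p$ and along each other link with probability $p=1/(\alpha+5)$. On the plane, it takes each horizontal link with probability $\alpha p'$ and each vertical link with probability $p'=1/(4\alpha+2)$. We fix $1<\alpha<\infty$. Constants $c,C>0$ depend only on $\alpha$. Other parameters are fixed before the length scale is taken large.

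The height is a positive recurrent birth–death chain whose return times to $0$ have exponential tails. By detailed balance the plane has stationary weight
$$\omega=\frac{(2\alpha+1)(\alpha-1)}{2\alpha^2+4}.$$
The number $\nu_N$ of returns to the plane in $N$ steps therefore satisfies $\nu_N/N\to\omega$ almost surely, and $\mathbb E|\nu_N-\omega N|=O(\sqrt N)$.

The successive positions $S_0=0,S_1,\dots$ on the plane form a random walk on $\mathbb Z^2$. Its step law $\mu$ is positive everywhere, has exponential tails, and is invariant under the lattice symmetries. Conditioning on the first step gives
$$\hat\mu(\mathbf k)=\frac{\alpha\chi+f}{2\alpha+1},\qquad \chi=\cos k_1+\cos k_2 ,$$
where $f$ is the smaller root of $f^2-(\alpha+5-2\chi)f+\alpha=0$. Each coordinate of a step has variance
$$\sigma^2=\frac{\alpha^2-\alpha+2}{(2\alpha+1)(\alpha-1)},\qquad\text{and we put}\quad \gamma=\frac1{2\pi\sigma^2}.$$
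Write $V_n=\{S_0,\dots,S_n\}$. The visited set on the plane after $N$ steps is $V_{\nu_N}$. A *cluster* is a nearest-neighbor connected component of a visited set.

Let $T$ be an independent killing time with $\mathbb P(T\ge n)=\lambda^n$. Put $G_\lambda(x)=\sum_n\lambda^n\mathbb P(S_n=x)$ and $g_\lambda=G_\lambda(0)$. The local limit theorem [15] approximates $\mathbb P(S_n=x)$ by $\gamma n^{-1}e^{-|x|^2/2\sigma^2n}$, with uniform error $O(n^{-3/2})$. Summing over $n$ gives, for $\lambda=1-R^{-2}$ and $|x|\le2R$,
$$G_\lambda(x)=2\gamma\log\frac R{1+|x|}+O(1).\tag{1}$$
As $\lambda\uparrow1$, the difference $g_\lambda-G_\lambda(x)$ tends to the potential kernel
$$a(x)=\int_{[-\pi,\pi]^2}\frac{1-\cos\mathbf k\cdot x}{1-\hat\mu(\mathbf k)}\frac{d\mathbf k}{4\pi^2}=2\gamma\log(1+|x|)+O(1).\tag{2}$$

## III. Fractal dimension of the visited sites and of the largest cluster

**Theorem 1.** *For every $\delta>0$ there is $c_\delta>0$ such that, for large $n$, the set $V_n$ contains a cluster of at least $n^{1-\delta}$ sites with probability at least $1-\exp(-n^{c_\delta})$.*

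*Consider, after $N$ steps, the visited set in space, the visited set on the plane, and a largest cluster on the plane. Almost surely each has $N^{1+o(1)}$ sites and radius of gyration $R_g=N^{1/2+o(1)}$. Thus $d_f=2$ for all three.*

### A. Comparison with a Gaussian field

Let $R$ be a large power of 2, $L=\log R$ and $\lambda=1-R^{-2}$. A *dyadic square* is a set $\rho x+[0,\rho)^2$ in $\mathbb Z^2$, where $x\in\mathbb Z^2$ and the side $\rho$ is a power of 2. A *domino* of side $\rho$ is the union of two adjacent dyadic squares of side $\rho$. We consider only those contained in $[0,R)^2$. A domino is *crossed* if it contains a nearest-neighbor path in $V_T$ joining its two short sides.

For a function $f$ on a finite set $B$, write $f_B$ for its mean and $\|f\|_B$ for its root mean square. Put
$$\operatorname{osc}_Bf=\|f-f_B\|_B=\min_{t\in\mathbb R}\|f-t\|_B .$$

Give each of $S_0,\dots,S_T$ an independent exponential holding time of mean 1. Let $\ell(x)$ be the total time spent at $x$, and put $h=\sqrt{2\ell}$. Let $\psi$ be the Gaussian field with mean 1 and covariance $G_\lambda(x-y)$. Let $\varphi$ be a copy of $\psi$ independent of the walk, and put $Y=(h^2+\varphi^2)^{1/2}$.

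Eisenbaum's isomorphism ([10]; [16], Theorem 8.1.1) states that $\mathbb EF(Y)=\mathbb E[\psi(0)F(|\psi|)]$ for bounded measurable $F$. By Cauchy–Schwarz,
$$\mathbb P(Y\in\mathcal E)\le C\sqrt L\;\mathbb P(|\psi|\in\mathcal E)^{1/2}.$$
Independence of $h$ and $\varphi$ then gives the following rule.

**Transfer rule.** *Let $\mathcal B$ be an event for $h$, and $\mathcal V$ an event for $\varphi$ of probability at least $1/2$. If $\mathcal B\cap\mathcal V$ implies $Y\in\mathcal E$, and $\mathbb P(|\psi|\in\mathcal E)=O(R^{-10})$, then $\mathbb P(\mathcal B)=O(R^{-4})$.*

We use three further results.

- *Concentration* [17]. A function of a standard Gaussian vector with squared Lipschitz constant $v$ exceeds its mean by $t$ with probability at most $e^{-t^2/2v}$. The same holds for deviations below the mean.
- *Association* [18]. A Gaussian vector with nonnegative covariances is positively associated.
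- *Crossings* ([11], Theorem 1). For each $\kappa\ge1$ there is an increasing homeomorphism $\Psi_\kappa$ of $[0,1]$ with the following property. Take any positively associated bond percolation on $\mathbb Z^2$ that is invariant under all lattice symmetries. If $[-n,n]\times[-\kappa n,\kappa n]$ is crossed horizontally with probability $P$, then $[-\kappa n,\kappa n]\times[-n,n]$ is crossed horizontally with probability at least $\Psi_\kappa(P)$.

Fix $\varepsilon\in(0,1)$, and let $K$ be the largest power of 2 not exceeding $R^\varepsilon$. A domino $D$ of side $\rho\ge K$ is a $2K\times K$ array of dyadic squares of side $\rho/K$, which we call its *cells*. A *corridor* in $D$ consists of a nearest-neighbor path of cells joining the short sides, together with all cells of $D$ adjacent to that path.

**Lemma 1.** *Fix $\zeta>0$. For large $R$ the following hold, uniformly over squares and dominoes.*

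*(a) For a dyadic square or domino $B$, $\ \mathbb P(\operatorname{osc}_B\psi\ge\zeta L)\le e^{-c\zeta^2L^2}$.*

*(b) With probability $1-O(R^{-10})$, a domino $D$ of side at least $K$ has a corridor whose cells satisfy $\|\psi\|_q\ge\|\psi\|_D-\zeta L$.*

*(c) With probability at least $1/2$, all cells of such a domino satisfy $\|\psi\|_q\le C_1\varepsilon L$. Here $C_1$ depends only on $\alpha$.*

*Proof.* Averaging (1) gives, for $x,y$ in a square or domino $B$ of side $\rho$,
$$\operatorname{Cov}\big(\psi(x)-\psi_B,\ \psi(y)-\psi_B\big)=2\gamma\log\frac\rho{1+|x-y|}+O(1).\tag{3}$$
For cells $q,q'$ of $D$ whose centers are $d$ cell widths apart, it gives
$$\operatorname{Cov}\big(\psi_q-\psi_D,\ \psi_{q'}-\psi_D\big)=2\gamma\log\frac K{1+d}+O(1).\tag{4}$$

(a) By (3), $\mathbb E\operatorname{osc}_B\psi\le C\sqrt L$. The squared Lipschitz constant of $\operatorname{osc}_B\psi$ is at most $|B|^{-1}$ times the top eigenvalue of the matrix (3). The absolute row sums of that matrix are at most $C|B|$. Concentration gives (a).

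(b) Put $b=L^{3/4}$ and $\xi_q=\psi_q-1$. By (4), differences between adjacent cells have bounded variance. So all such differences in $D$ are at most $b$, except with probability $O(R^{-10})$.

Consider a square array of cells in $D$. Either it has a left–right nearest-neighbor path with $\xi\ge0$, or it has a top–bottom path with $\xi<0$ in which diagonal steps are allowed. Filling in corners turns the second path into a nearest-neighbor path with $\xi\le b$. By rotation and the symmetry $\xi\to-\xi$, a left–right path with $\xi\ge-b$ exists with probability at least $1/3$.

On the infinite lattice of cells, declare a bond open if both its cells have $\xi\ge-b$. This percolation is invariant, and it is positively associated because $G_\lambda\ge0$. So the crossing theorem applies to it.

Fix a large integer $J$. Choose $J$ lengthwise strips in $D$, each of $2\lfloor K/8J\rfloor+1$ rows of cells, at mutual distances at least $K/2J$ rows. Each strip has a lengthwise path with $\xi\ge-b$ with probability at least some $c_J>0$. Define
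$$Z_i=\max_{\text{paths along strip }i}\ \min_{q\in\text{path}}(\psi_q-\psi_D).$$
Since $\operatorname{Var}\psi_D\le CL$, we have $\mathbb P(Z_i\ge-2b)\ge c_J/2$ for large $R$. The squared Lipschitz constant of $Z_i$ is at most $CL$. Concentration therefore forces $\mathbb EZ_i\ge-o(L)$.

The average $\bar Z=J^{-1}\sum_iZ_i$ is continuous and piecewise linear. Each linear piece has the form $J^{-1}\sum_i(\psi_{q_i}-\psi_D)$, with $q_i$ in strip $i$. By (4), the squared Lipschitz constant of $\bar Z$ is at most $C(L/J+\log J)$. Hence, for $J$ large enough,
$$\mathbb P(\bar Z<-\zeta L/3)\le e^{-c\zeta^2JL}\le R^{-10}.$$

Outside this event, some path along $D$ has $\psi_q-\psi_D\ge-\zeta L/3$. By symmetry, with the same probability some path has $\psi_q-\psi_D\le\zeta L/3$. Use the first if $\psi_D\ge0$ and the second otherwise. On the resulting corridor,
$$\|\psi\|_q\ge|\psi_q|\ge|\psi_D|-\zeta L/3-b .$$
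Finally $\|\psi\|_D\le|\psi_D|+\operatorname{osc}_D\psi$, and (a) with $\zeta/3$ completes the proof of (b).

(c) We have $\|\psi\|_q\le|\psi_D|+|\psi_q-\psi_D|+\operatorname{osc}_q\psi$. With probability tending to 1, the first and third terms are at most $\varepsilon L$ for all $q$. The middle terms are $2K^2$ Gaussian variables of variance at most $C\log K$. With probability tending to 1, they are all at most a constant times $\log K\le\varepsilon L$. ∎

### B. Crossing of well visited regions

**Lemma 2.** *Fix $\eta\in(0,1)$. With probability $1-O(R^{-1})$, every domino $D$ with $\|h\|_D\ge\eta L$ is crossed.*

*Proof.* We take $\varepsilon$ small in terms of $\eta$, and $\zeta=\varepsilon^2$.

*Large dominoes.* Let $D$ have side at least $K$, and let $\|h\|_D\ge\eta L/2$. Suppose that $Y$ has the property in Lemma 1(b) and that $\varphi$ has the property in Lemma 1(c). On the corridor,
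$$\|h\|_q^2=\|Y\|_q^2-\|\varphi\|_q^2\ge(\|h\|_D-\varepsilon^2L)^2-(C_1\varepsilon L)^2 .$$
We have $\|h\|_D-\varepsilon^2L\ge\eta L/4$, and $\sqrt{x^2-y^2}\ge x-y^2/x$ for $x\ge y>0$. Therefore
$$\|h\|_q\ge\|h\|_D-\Delta,\qquad \Delta=(1+4C_1^2)\,\varepsilon^2L/\eta .\tag{5}$$
By the transfer rule, the probability that $\|h\|_D\ge\eta L/2$ and no corridor satisfies (5) is $O(R^{-4})$.

*Small dominoes.* Let $D$ have side less than $K$. Suppose that $\|h\|_D\ge\eta L/2$ and that a given $x\in D$ is unvisited. On the event $|\varphi(x)|\le\eta L/4$, whose probability tends to 1, we get $\|Y\|_D-Y(x)\ge\eta L/4$. On the other hand,
$$\|\psi\|_D-|\psi(x)|\le\operatorname{osc}_D\psi+|\psi(x)-\psi_D| .$$
By (3), $\psi(x)-\psi_D$ has variance at most $C\varepsilon L$. So the right side reaches $\eta L/4$ with probability at most $e^{-c\eta^2L^2}+2e^{-c\eta^2L/\varepsilon}$. This is $O(R^{-10})$ for small $\varepsilon$, and the transfer rule again gives $O(R^{-4})$.

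*Induction.* There are $O(R^2L)$ pairs $(D,x)$ with $x\in D$. So with probability $1-O(R^{-1})$ none of the exceptional events above occurs. We claim that every domino of side less than $K^{j+1}$ with $\|h\|_D\ge\eta L/2+j\Delta$ is then crossed.

Dominoes of side less than $K$ are fully visited, which settles $j=0$. For a larger domino, take a corridor satisfying (5). Every small domino formed by a cell of its path and an adjacent cell of $D$ is crossed, by the induction hypothesis. Each cell of the path lies in a horizontal and in a vertical small domino, and any horizontal and vertical crossings through that cell meet inside it. Consecutive cells share a small domino. The small crossings thus join into a crossing of $D$.

The value $j=\lfloor2/\varepsilon\rfloor$ covers all sides up to $R$, and $j\Delta\le\eta L/2$ for small $\varepsilon$. ∎

### C. Proof of Theorem 1

Fix a small $\theta>0$. Let $Q=[0,\rho)^2$, where $\rho$ is the largest power of 2 not exceeding $R^{1-\theta}$. By (1), the average of $G_\lambda(x-\cdot)$ over $Q$ is $2\gamma\theta L+O(1)$, uniformly in $x\in Q$. Kac's moment formula [16] gives
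$$\mathbb E(\ell_Q)^k=k!\,\big(2\gamma\theta L+O(1)\big)^k ,$$
uniformly in $k$. Apply the Paley–Zygmund inequality to $(\ell_Q)^k$ with $k=\lceil\theta L\rceil$. With probability at least $c\,4^{-k}\ge2R^{-2\theta}$, it gives $\ell_Q\ge\gamma\theta^2L^2/2$. Equivalently,
$$\|h\|_Q\ge2\eta L,\qquad \eta=\theta\sqrt\gamma/2 .\tag{6}$$

Next, $|Y-h|\le|\varphi|$ implies $\operatorname{osc}_Qh\le\operatorname{osc}_QY+\|\varphi\|_Q$. Also $\operatorname{osc}_Q|\psi|\le\operatorname{osc}_Q\psi$ and $\mathbb E\|\varphi\|_Q^2\le CL$. Lemma 1(a) and the transfer rule give, with probability $1-O(R^{-4})$,
$$\operatorname{osc}_Qh\le\eta L/10 .\tag{7}$$

Assume (6), (7) and the conclusion of Lemma 2. Call a dyadic square $q\subset Q$ *low* if $\|h\|_q<\eta L$. A low square has $\|h-h_Q\|_q\ge\eta L/2$. By (7), the maximal low squares, which are disjoint, cover at most $|Q|/25$ sites. Their dyadic parents cover at most $4|Q|/25$ sites.

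Let $x\in Q$ lie outside all these parents. Let $Q'\subset Q$ be a dyadic square of side at least 2 containing $x$. No quarter of $Q'$ is low, so its top, bottom, left and right halves are all crossed. The four crossings form a connected set $\Gamma(Q')$.

If $Q''$ is the quarter of $Q'$ containing $x$ and has side at least 2, then $\Gamma(Q'')$ contains a left–right path across $Q''$. This path meets the crossing of the left or right half of $Q'$ that contains $Q''$. For side 2 we have $\Gamma(Q')=Q'\ni x$. Hence every such $x$ is connected to $\Gamma(Q)$, and $V_T$ has a cluster of at least $|Q|/2\ge R^{2-2\theta}/8$ sites.

Since $\mathbb P(T>R^{2+\theta})\le e^{-R^\theta}$, a stretch of $\lceil R^{2+\theta}\rceil$ steps contains a connected set of this size with probability at least $R^{-2\theta}$. Given $n$, choose $R$ with $R^{2+4\theta}\le n<(2R)^{2+4\theta}$. The walk contains at least $R^{3\theta}/2$ independent stretches, and all of them fail with probability at most $e^{-R^\theta/2}$. Taking $\theta$ small proves the first assertion.

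By Borel–Cantelli and $\nu_N/N\to\omega$, a largest cluster $\mathcal C$ on the plane has $N^{1-o(1)}$ sites almost surely. Each of the three sets $E$ in the theorem contains $\mathcal C$ and has at most $N+1$ sites. Thus
$$R_g(E)^2=\frac1{2|E|^2}\sum_{x,y\in E}|x-y|^2\ge\frac{c|\mathcal C|^3}{|E|^2}=N^{1-o(1)} .$$
Conversely, the horizontal coordinates are martingales with bounded steps, and the maximal height is $O(\log N)$. So the diameter is at most $N^{1/2+o(1)}$ almost surely. ∎

## IV. Cluster size distribution on the attractive plane

Let $\mathcal N(E)$ be the number of clusters of $E$, and $\mathcal N_{\ge s}(E)$ the number with at least $s$ sites. As in Ref. [9], let $n_s(N)$ be the number of clusters of size $s$ on the plane after $N$ steps, divided by the number of all clusters.

For a finite nonempty $F\subset\mathbb Z^2$, define
$$\operatorname{Cap}(F)=\max_v\sum_{x,y\in F}a(x-y)v(x)v(y),$$
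where the maximum is over probability vectors on $F$. For a finite connected set $A$, let $\partial A$ be the set of its outside neighbors, and put
$$w(A)=\sum_{B\subset A}(-1)^{|B|+1}\operatorname{Cap}(B\cup\partial A).\tag{8}$$
Let $W_s$ be the sum of $w(A)$ over connected sets of size $s$, taken up to translation, and let $W=\sum_sW_s$.

**Theorem 2.** *For every $1<\alpha<\infty$ we have $0<W<\infty$. As $N\to\infty$,*
$$\frac{\log^2N}{N}\,\mathcal N(V_{\nu_N})\to\frac{\omega W}{\gamma^2}\quad\text{in }L^1,\qquad n_s(N)\to n_s:=\frac{W_s}{W}\quad\text{in probability}.$$
*For every $\delta>0$ and all sufficiently large $s$,*
$$s^{-1-\delta}\ \le\ \sum_{k\ge s}n_k\ \le\ \frac{C\log^2s}{s}.\tag{9}$$
*Thus the exponent $\tau$ defined by $\sum_{k\ge s}n_k=s^{1-\tau+o(1)}$ exists and equals 2.*

### A. Clusters of a given shape

**Lemma 3.** *Let $\Phi$ be a translation invariant function of finite subsets of $\mathbb Z^2$, with $0\le\Phi(E)\le C_\Phi|E|$ and $\Phi(E\cup E')\le\Phi(E)+\Phi(E')$. Put $\beta_\lambda=(1-\lambda)g_\lambda^2\,\mathbb E\Phi(V_T)$. Then*
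$$\limsup_{n\to\infty}\frac{(\gamma\log n)^2}{n}\mathbb E\Phi(V_n)\le\limsup_{\lambda\uparrow1}\beta_\lambda .$$
*If $\beta_\lambda\to\beta<\infty$, then $(\gamma\log n)^2\Phi(V_n)/n\to\beta$ in $L^1$.*

*Proof.* Put $k=\lceil\log^5n\rceil$. First take $1-\lambda=k/n$, and cut the walk into stretches with independent lengths distributed as $T+1$. On average $k+1$ stretches start by time $n$, and the last has on average at most $n/k$ points in $[0,n]$. Subadditivity and Wald's identity give
$$\mathbb E\Phi(V_n)\le(k+1)\,\mathbb E\Phi(V_T)+C_\Phi n/k .$$
Next take $1-\lambda=1/(nk)$, and cut $S_0,\dots,S_T$ into blocks of $n+1$ points and a remainder. This gives
$$\mathbb E\Phi(V_T)\le k\,\mathbb E\Phi(V_n)+C_\Phi n .$$
In both cases $g_\lambda\sim\gamma\log n$. This proves the first claim, and the convergence of the means in the second.

Finally, cut $S_0,\dots,S_n$ into $k$ equal blocks and a remainder of fewer than $k$ points. Let $\Sigma$ be $C_\Phi k$ plus the sum of $\Phi$ over the blocks. Then $\Sigma\ge\Phi(V_n)$, and the two means differ by $o(n/\log^2n)$. Moreover $\operatorname{Var}\Sigma=O(n^2/k)=o(n^2/\log^4n)$. Convergence in $L^1$ follows. ∎

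For finite nonempty $F$, let $\Phi_F(E)=|E-F|-|E|$, where $E-F=\{x-y:x\in E,\ y\in F\}$. We may translate $F$ so that $0\in F$. Then $\Phi_F(E)$ counts the sites $x\notin E$ for which $x+F$ meets $E$, so it satisfies the hypotheses of Lemma 3.

For $y\in F$, let $e(y)$ be the probability that the walk from $y$ does not return to $F$ before it is killed. Put $e(F)=\sum_{y\in F}e(y)$. Decomposing at the last visit to $F$ gives
$$\mathbb P_x(\text{visit }F\text{ by time }T)=\sum_{y\in F}G_\lambda(y-x)e(y).$$
Summing over $x$ yields $\mathbb E|V_T-F|=e(F)/(1-\lambda)$. The sum above equals 1 for $x\in F$. Hence $e/e(F)$ minimizes the positive definite form $G_\lambda$ among probability vectors on $F$, and by (2),
$$\frac1{e(F)}=\min_v\sum_{x,y\in F}G_\lambda(x-y)v(x)v(y)=g_\lambda-\operatorname{Cap}(F)+o(1).$$
For $F=\{0\}$ the value is exactly $g_\lambda$. Lemma 3 therefore applies to $\Phi_F$ with $\beta=\operatorname{Cap}(F)$.

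The set $x+A$ is a cluster exactly when $x+A$ is visited and $x+\partial A$ is unvisited. By inclusion–exclusion, and because $\sum_{B\subset A}(-1)^{|B|}=0$, the number of clusters of $E$ that are translates of $A$ is
$$\mathcal N_A(E)=\sum_{B\subset A}(-1)^{|B|+1}\Phi_{B\cup\partial A}(E).$$
Consequently
$$\frac{(\gamma\log n)^2}{n}\,\mathcal N_A(V_n)\to w(A)\quad\text{in }L^1 .\tag{10}$$
In particular $w(A)\ge0$.

### B. Upper bound on the number of large clusters

Let $s\ge2$, $r=\lceil\sqrt s\,\rceil$ and $F=[-r,r]^2$. Define
$$\Phi(E)=\#\{x\in E:\ x+F\not\subset E\}.$$
This function also satisfies the hypotheses of Lemma 3.

Every cluster with at least $s$ sites contributes at least $s$ to $\Phi$. Indeed, if it contains no $r\times r$ square, all its sites are counted. Otherwise a rightmost such square is adjacent to an unvisited site, and all $r^2$ sites of that square are counted. Hence $\mathcal N_{\ge s}\le\Phi/s$.

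An excursion from $0$ visits $y\ne0$ with probability $1/(2a(y))$ [19]. By (2), this is at least $c/\log r$ for $y\in F$. Consider the killed walk after its first visit to a site $x$. The probability that it returns to $x$ exactly $k$ times and leaves part of $x+F$ unvisited is at most
$$g_\lambda^{-1}\min\{1,\ |F|e^{-ck/\log r}\}.$$
The sum over $k\ge0$ is at most $Cg_\lambda^{-1}\log^2r$. Since $\mathbb E|V_T|=1/((1-\lambda)g_\lambda)$, we obtain $\beta_\lambda\le C\log^2r$. By Lemma 3,
$$\limsup_{n\to\infty}\frac{(\gamma\log n)^2}{n}\,\mathbb E\mathcal N_{\ge s}(V_n)\le\frac{C\log^2s}{s}.\tag{11}$$

The right side tends to zero, so (10) can be summed over all shapes. For each $s\ge1$,
$$\frac{(\gamma\log n)^2}{n}\,\mathcal N_{\ge s}(V_n)\to\sum_{k\ge s}W_k\quad\text{in }L^1 .\tag{12}$$
The limit is finite, and for $s\ge2$ it is at most $C\log^2s/s$.

One additional site changes the number of clusters in any size class by at most 4. Replacing $\lfloor\omega N\rfloor$ by $\nu_N$ therefore costs $O(\sqrt N)$ in $L^1$. It remains to prove the lower bound in (9), which also gives $W>0$.

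### C. Lower bound on the number of large clusters

We enclose a cluster given by Theorem 1 between two unvisited lattice columns, over which the walker jumps on its way in and out.

Fix $\delta\in(0,1/10)$ and a large integer $r$. Put
$$n_0=\lfloor r^{2-\delta}\rfloor,\qquad u=\lceil r^{1+2\delta}\rceil,\qquad m=\lceil r^{2+5\delta}\rceil .$$
Let $\mathcal M$ be the event that $V_{n_0}$ lies in $[-r,r]^2$ and contains a connected set of at least $r^{2-3\delta}$ sites. Theorem 1 and Kolmogorov's inequality give $\mathbb P(\mathcal M)\ge1/2$.

*Skipping a column.* Let $X$ be the first coordinate of $S$, and $t_j$ the first time that $X\ge j$. For $3r\le j\le4r$, let $\mathcal A_j$ be the event that
$$X_{t_j}=j+1,\qquad X>-r\ \text{ on }[0,t_j],\qquad X>j\ \text{ on }[t_j,t_u].$$
On $\mathcal A_j$, column $j$ is not visited up to time $t_u$. Let $U$ be the number of these events that occur.

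We use the gambler's ruin estimate for centered walks of finite variance ([15], Sec. 5.1). Started from 1, the walk $X$ reaches $[d,\infty)$ before $(-\infty,0]$ with probability between $c/d$ and $C/d$.

The record values of $X$ form a renewal process. Its increments have finite mean [19] and equal 2 with positive probability. By the law of large numbers, with probability tending to 1, at least $cr$ values $j\in[3r,4r]$ satisfy $X_{t_j}=j+1$. With probability at least $c$, the walk reaches $[4r,\infty)$ before $(-\infty,-r]$. The strong Markov property at $t_j$ now gives $\mathbb EU\ge cr/u$.

Applying the strong Markov property at $t_j$ and $t_{j'}$ also gives
$$\mathbb P(\mathcal A_j)\le\frac Cu,\qquad \mathbb P(\mathcal A_j\cap\mathcal A_{j'})\le\frac{C}{(j'-j)u}\quad(j<j').$$
Thus $\mathbb EU^2\le C(r/u)\log r$, and
$$\mathbb P(U>0)\ge\frac{(\mathbb EU)^2}{\mathbb EU^2}\ge\frac{c\,r^{-2\delta}}{\log r}.$$

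Let $\mathcal G$ be the event that $U>0$, that $t_u\le m$, and that $|S_k|\le r^{1+\delta}$ for all $k<t_{4r}$. If $U>0$ but $\mathcal G$ fails, one of three things happens:

- $X$ stays in $(-r,u)$ for $m$ steps;
- $X$ stays in $(-r,4r)$ for $r^{2+\delta}$ steps;
- $S$ travels a distance $r^{1+\delta}$ within $r^{2+\delta}$ steps.

Each has probability at most $Ce^{-cr^\delta}$. The first two bounds follow from the central limit theorem and the Markov property, and the third from the exponential tails of $\mu$. Hence, for large $r$,
$$\mathbb P(\mathcal G)\ge r^{-3\delta}.\tag{13}$$

*Isolating a cluster.* Extend $S$ to negative times. Fix a time $t$, and place the spatial origin at $S_t$. Require the following of three independent copies of the walk:

- $(S_{t+k}-S_t)_{0\le k\le n_0}$ satisfies $\mathcal M$;
- the forward walk $(S_{t+n_0+k}-S_{t+n_0})_{k\ge0}$ satisfies $\mathcal G$;
- the backward walk $(S_t-S_{t-k})_{k\ge0}$ satisfies $\mathcal G$.

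Let $I\subset[t-m,t+2m]$ be the time interval made up of the middle piece and the other two pieces, each run until its time $t_u$.

The forward piece skips a column in $[2r,5r]$ and stays to the right of $-2r$. The backward piece skips a column in $[-4r,-3r]$ and stays to the left of $r$. So neither column is visited during $I$.

The sites visited during $I$ between these columns lie within distance $r^{1+\delta}+2r$ of the origin. The set visited during $I$ therefore has a cluster $\mathcal C$ of at least $r^{2-3\delta}$ sites, with $\mathcal C\cup\partial\mathcal C$ inside the disc $\Lambda$ of radius $2r^{1+\delta}$. At both ends of $I$ the walker is at distance at least $u-r$ from the origin.

*Avoiding a return.* Fix $x$ with $|x|\ge u-r$. By (2), $a(x)-\max_\Lambda a\ge1$ when $r$ is large. The strong Markov property gives
$$G_\lambda(x)\ge\mathbb P_x(\text{visit }\Lambda\text{ by time }T)\,\min_\Lambda G_\lambda .$$
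So the killed walk from $x$ avoids $\Lambda$ with probability at least $(1-o(1))/g_\lambda$ as $\lambda\uparrow1$. Take $1-\lambda=1/(n\log^2n)$, so that $\mathbb P(T<n)\le\log^{-2}n$. Then
$$\liminf_{n\to\infty}\ \gamma\log n\;\mathbb P_x(\text{avoid }\Lambda\text{ for }n\text{ steps})\ge1 .\tag{14}$$

Require, in addition to the three events above, that the walker avoids $\Lambda$ during the $n$ steps before $I$ and the $n$ steps after $I$. The probability of the combined event does not depend on $t$. By the strong Markov property, (13), (14) and Fatou's lemma, it is at least
$$\frac{1-o(1)}{2}\,\frac{r^{-6\delta}}{(\gamma\log n)^2}\qquad(n\to\infty,\ r\text{ fixed}).$$

If $m\le t\le n-2m$, this event makes $\mathcal C$ a cluster of $V_n$, visited within $[0,n]$ only at times in $[t-m,t+2m]$. Let $t$ run over the multiples of $4m$. The time windows are disjoint, so the resulting clusters are distinct. Taking expectations and using (12),
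$$\sum_{k\ge r^{2-3\delta}}W_k\ \ge\ \frac{r^{-6\delta}}{8m}\ \ge\ r^{-2-12\delta}$$
for all large $r$. Given $s$, take $r=\lceil s^{1/(2-3\delta)}\rceil$. Since $\delta$ is arbitrarily small, the lower bound in (9) follows. This completes the proof of Theorem 2. ∎

## V. Conclusions

For every finite strength of attraction $\alpha>1$, the visited sets have fractal dimension 2, the largest cluster has $N^{1-o(1)}$ sites, and the cluster size exponent is $\tau=2$. The strength enters the amplitudes and the individual weights $n_s$, which are given by (2) and (8), but it does not enter the exponents. The statements about $V_n$ use only that $\mu$ is positive, lattice symmetric and exponentially decaying, so they hold for every such planar walk.

The continuously varying exponents of Ref. [9] are therefore not the asymptotic ones. Logarithmic corrections are a plausible source of the difference. For example, the mean range $\pi N/\log8N$ of the simple random walk [3], plotted against $R_g\propto\sqrt N$, has local slope $2(1-1/\log8N)$. At $N=10^4$ this is about $1.82$, close to the reported $1.83$.

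Two questions remain open. The bounds (9) concern the cumulative distribution. They exclude a law $n_s=s^{-\tau+o(1)}$ with $\tau\ne2$, but they do not give pointwise asymptotics for $n_s$ or identify its slowly varying corrections. We have also not determined the fractal dimension of the cluster boundaries, the remaining quantity measured in Ref. [9].

## References

[1] A. Dvoretzky and P. Erdős, in *Proc. Second Berkeley Symposium* (1951), p. 353; N. C. Jain and W. E. Pruitt, Z. Wahrsch. verw. Geb. **16**, 279 (1970).

[2] P. Nándori, *Number of distinct sites visited by a random walk with internal states*, arXiv:1603.07585.

[3] F. van Wijland, S. Caser and H. J. Hilhorst, *Topology of the support of the two-dimensional random walk*, arXiv:cond-mat/9609018.

[4] I. Okada, *The inner boundary of random walk range*, arXiv:1407.2081.

[5] G. Deligiannidis, S. Gouëzel and Z. Kosloff, *Boundary of the range of a random walk and the Følner property*, arXiv:1810.10454.

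[6] C. Beneš, *Counting planar random walk holes*, arXiv:math/0611144.

[7] A. Dembo, Y. Peres and J. Rosen, *How large a disc is covered by a random walk in n steps?*, arXiv:math/0503139.

[8] M. Feshanjerdi, A. A. Masoudi, P. Grassberger and M. Ebrahimi, *Aftermath epidemics: percolation on the sites visited by generalized random walks*, arXiv:2303.06117.

[9] A. A. Saberi, *Fractal structure of a three dimensional Brownian motion on an attractive plane*, arXiv:1107.3922.

[10] N. Eisenbaum, in *Séminaire de Probabilités XXIX*, Lecture Notes in Math. **1613** (Springer, 1995), p. 266.

[11] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, Duke Math. J. **172**, 809 (2023); arXiv:2011.04618.

[12] J. Ding, J. R. Lee and Y. Peres, Ann. of Math. **175**, 1409 (2012).

[13] J. Aru, L. Papon and E. Powell, *Thick points of the planar GFF are totally disconnected for all $\gamma\neq0$*, Electron. J. Probab. **28** (2023).

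[14] Y. Peres, *Points of increase for random walks*, Israel J. Math. **95**, 341 (1996).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[16] M. B. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times* (Cambridge University Press, 2006).

[17] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).

[18] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[19] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976).
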